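# Optimal resonance-free particle pushers for strong non-uniform magnetic fields, and uniform convergence for Vlasov–Poisson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochbruck and Merk seek a fixed-step particle pusher whose accuracy does not depend on the magnetic field strength, motivated by simulations with self-consistent fields. Their analysis covers a constant magnetic field and a prescribed electric field, and second order generally requires a non-resonance condition. We remove all three restrictions.

We determine, up to constants, the smallest error with which any deterministic algorithm can compute an orbit from $N$ field values, for every field strength and every degree of non-uniformity. An explicit fixed-step exponential integrator with bounded filters attains this error. Coupled to the self-consistent Coulomb field, it converges to the three-dimensional Vlasov–Poisson solution with gyrotropic data at order $2-o(1)$, uniformly in the field strength.

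## 1. Setting and results

### 1.1 The problem

We consider
$$\dot x=v,\qquad \dot v=\varepsilon^{-1}\bigl(v-u(t,x)\bigr)\times\beta(t,x)+E(t,x),\qquad 0<\varepsilon\le1. \tag{1}$$
This is the Lorentz equation with magnetic field $B=\beta/\varepsilon$ and electric field $\mathcal E=E-u\times B$. The usual case is $u=0$. The term $u$ allows for the strong electric field induced by a strong time-dependent $B$.

Fix an integer $r\ge2$, a number $M\ge2$ and a time $T$, and let $|v(0)|\le M$. For $\eta\in[0,1]$, let $\mathcal F(\eta)$ be the set of $C^r$ triples $(\beta,u,E)$ on $\mathbb R^4$ with
$$\begin{gathered}\tfrac12\le|\beta|\le M,\qquad |u|\le M,\qquad |\partial^\alpha E|\le M\quad(|\alpha|\le r),\\ |\partial^\alpha\beta|,\ |\partial^\alpha u|\le M\eta\quad(1\le|\alpha|\le r).\end{gathered}\tag{2}$$
The parameter $\eta$ measures non-uniformity:

- $\eta=0$ is the constant field of [1].
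- $\eta=\varepsilon$ contains the "maximal ordering" $B=\varepsilon^{-1}B_0(\varepsilon x)+B_1(t,x)$.
- $\eta=1$ is a general strong field, whose direction and modulus both vary.

Put $b=\beta/|\beta|$ and define the rotation
$$Q_\theta y=(b\cdot y)b+\cos\theta\,\bigl(y-(b\cdot y)b\bigr)+\sin\theta\;y\times b .$$
A *slow quantity* is a function $I(t,x,v)$, Lipschitz for bounded $v$, that is invariant under $v\mapsto u+Q_\theta(v-u)$. Examples are the position, the parallel velocity $b\cdot v$, the gyration speed $|(v-u)\times b|$ and the magnetic moment. Together they determine everything except the gyrophase.

Constants $c,C,h_0>0$ may depend on $r,M,T$, on the Lipschitz bounds of $I$, and on fixed cutoff functions. **They never depend on $\varepsilon$, $\eta$ or the step size $h$.**

### 1.2 Best previous results

The comparison below and the references other than [1] are from memory.

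**Constant field.** Hochbruck and Merk [1] obtain order one without resonance conditions. Under a non-resonance condition they obtain order two in $x$ and $b\cdot v$. In their class, order two in all of $v$ forces singular filters.

**Maximal ordering.** Hairer, Lubich and Wang [2] and Hairer, Lubich and Shi [3] prove second-order bounds under non-resonance conditions and relations between $h$ and $\varepsilon$. Wang and Zhao [4] prove uniform first-order bounds in $x$ and $b\cdot v$ for splitting methods.

**General strong fields.** Lubich and Shi [5] prove second-order accuracy for the guiding centre when $h^2\sim\varepsilon$. The strongest constructions are those of Chartier, Crouseilles, Lemou, Méhats and Zhao [6]. They give uniformly accurate methods in two dimensions, and in three dimensions for constant $|B|$. For varying $|B|$ they use a time rescaling for each particle. General methods for periodically forced systems [7] reach any order for sufficiently smooth data. I therefore do not claim as new the mere existence of high-order uniformly accurate methods in rescaled time.

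**Self-consistent fields.** Classical convergence proofs for particle methods, such as [8], give no uniformity in $\varepsilon$. The uniform analyses I know for non-uniform strong fields treat the electric field as given.

I know of no lower bound for (1) that applies to all algorithms and tracks the field strength.

### 1.3 New results

Put $t_n=nh$ and
$$\delta=h^r\Bigl(1+\frac{\eta}{\varepsilon+h}\Bigr)\le 2h^{r-1}. \tag{3}$$

**Theorem 1 (a resonance-free pusher).** *The explicit one-step method of Section 3 uses $\binom{r+3}{4}$ field values per step, no field derivatives, and a number of operations per step depending only on $r$. For all $\varepsilon\in(0,1]$, all fields in $\mathcal F(\eta)$, all $h\le h_0$, all $t_n\le T$ and every slow quantity $I$,*
$$|I(t_n,x_n,v_n)-I(t_n,x(t_n),v(t_n))|\le C\delta,$$
$$|v_n-v(t_n)|\le C\min\{1,(1+\eta/\varepsilon)\delta\}.$$
*Moreover, there are times $\tau_n$ with $|\tau_n-t_n|\le C\eta\delta$ and*
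$$|x_n-x(\tau_n)|+|v_n-v(\tau_n)|\le C\delta .$$

The last statement says that even a large gyrophase error amounts to a small timing error. The main cases are:

| Field | Slow quantities | Full velocity |
|---|---|---|
| constant or maximal ordering | $h^r$ | $h^r$ |
| general strong field | $h^r/(\varepsilon+h)\le h^{r-1}$ | $\min\{1,\ h^r/(\varepsilon(\varepsilon+h))\}$ |

These bounds cannot be improved. An *$N$-query algorithm* is any deterministic procedure that knows $\varepsilon$, $\eta$ and the initial value, and evaluates $(\beta,u,E)$ at $N$ adaptively chosen points. It may also read all available derivatives at these points and do unlimited computation. Let $e_N^x$ and $e_N^v$ be the smallest worst-case errors in $x(1)$ and $v(1)$ that such algorithms achieve on $\mathcal F(\eta)$.

**Theorem 2 (optimality).** *Let $N\ge1$ and $h=1/(4N)$.*

*(a) Uniformly in $N$, $\varepsilon$ and $\eta$,*
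$$e_N^x\asymp\delta,\qquad e_N^v\asymp\min\{1,(1+\eta/\varepsilon)\delta\}.$$
*The lower bounds hold already for smooth fields with $\operatorname{div}B=0$ and $\partial_tB+\operatorname{curl}\mathcal E=0$.*

*(b) Restrict the class to static divergence-free $\beta$ with $u=E=0$. Then $e_N^x\ge ch^{r-1}$ for $\eta=1$ and $\varepsilon=h$. Also $e_N^v\ge c$ whenever $\varepsilon\le c\eta h^r$.*

Thus uniformity in a general strong field costs exactly one order. Furthermore, **the full velocity can be computed at a cost independent of the field strength if and only if $\eta/\varepsilon$ stays bounded**. Maximal ordering is the exact limit of full uniform accuracy.

Finally, consider the Vlasov–Poisson system with a strong external field:
$$\begin{gathered}\partial_tf+v\cdot\nabla_xf+(\varepsilon^{-1}v\times\beta(x)+E)\cdot\nabla_vf=0,\\ E=K*\rho,\qquad \rho=\int f\,dv,\qquad K(x)=\frac{x}{4\pi|x|^3}.\end{gathered}\tag{4}$$

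**Theorem 3 (self-consistent fields).** *Let $\beta$ satisfy (2) with $r=3$ and $\eta=1$, and let $u=0$. Let $f$ be a $C^1$ solution of (4) on $[0,T]$ such that each $f(t)$ is a probability density supported in $\{|x|,|v|\le M\}$. Assume*
$$|f_0|+|\nabla f_0|\le M,\qquad |(v\times\beta)\cdot\nabla_vf_0|\le M\varepsilon. \tag{5}$$
*Run the explicit particle method of Section 6.2 with $P$ particles and $h\le h_0$. For every $\varepsilon\in(0,1]$, with probability at least $1-Ch^{-16}e^{-cPh^5}$, the error in the electric field on $\{|x|\le M+2\}$ and the errors in the slow quantities of all particles are at most*
$$Ch^2\exp\bigl(C\sqrt{\log(1/h)}\bigr)$$
*at all times $t_n\le T$.*

The second condition in (5) holds for every gyrotropic $f_0$, that is, every function of $x$, $b\cdot v$ and $|v|$. Smoothly truncated Maxwellians are examples.

After enlarging $M$, the support condition is automatic on a time interval independent of $\varepsilon$. Indeed, the magnetic force does no work and $\|E\|_\infty\le C\|\rho\|_\infty^{2/3}$, so the maximal speed satisfies $\dot v_{\max}\le Cv_{\max}^2$. Uniform smoothness of the solution is not assumed. It is proved in Lemma 6.

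## 2. Uniform stability in gyration time

The two changes of variables in this section follow [6]. Here $E$ need only be bounded and Lipschitz.

Write $z=(t,x)$ and $Y=(z,v)$, and introduce a new time by $ds=|\beta|\,dt$. Then (1) becomes
$$z'=\frac{(1,v)}{|\beta|},\qquad v'=\varepsilon^{-1}(v-u)\times b+\frac{E}{|\beta|}. \tag{6}$$
Let $\Phi_s$ be its flow, and set
$$V(\theta,z,y)=u(z)+Q_\theta(z)y.$$
Since $\partial_\theta V=(V-u)\times b$, the substitution $v=V(s/\varepsilon,z,y)$ gives the following system for $Z=(z,y)$:
$$Z'=F(s/\varepsilon,Z),\qquad F=\frac1{|\beta|}\Bigl(1,\ V,\ Q_{-\theta}\bigl[E-\partial_tV-(V\cdot\nabla_x)V\bigr]\Bigr). \tag{7}$$
The function $F$ contains no negative power of $\varepsilon$. It is a trigonometric polynomial in $\theta$:
$$F=\sum_{|k|\le3}e^{ik\theta}F_k(Z).$$

**Lemma 4.** *Let $d(s)=\Phi_s(Y)-\Phi_s(Y^*)$, with $z$-component $d_z$ and $t$-component $d_t$. For $s$ and the initial velocities in fixed bounded sets, the velocities stay uniformly bounded and*
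$$\begin{gathered}|d(s)|\le C|d(0)|,\qquad |d_z(s)|\le|d_z(0)|+C|s||d(0)|,\\ |d_t(s)|\le|d_t(0)|+C\eta|d(0)|.\end{gathered}\tag{8}$$
*Along each solution, slow quantities are Lipschitz in time, uniformly in $\varepsilon$.*

*Proof.* The vector $w=v-u$ satisfies
$$w'=\varepsilon^{-1}w\times b+|\beta|^{-1}\bigl(E-\partial_tu-(v\cdot\nabla)u\bigr).$$
The first term is orthogonal to $w$, so $\bigl||w|'\bigr|\le C(1+|w|)$. Hence $|y|=|w|$ stays bounded.

For bounded $y$, the function $F$ is bounded and Lipschitz in $Z$, uniformly in $\theta$, because $r\ge2$. The change of variables $(z,y)\leftrightarrow(z,v)$ is uniformly Lipschitz in both directions. Gronwall's inequality for (7) gives the first bound.

The second bound follows by integrating the equation for $z$. The third follows from $t'=1/|\beta|$, whose Lipschitz constant is $O(\eta)$. Finally, $I(z,v)=I(z,u(z)+y)$, and both $Z'$ and $ds/dt$ are bounded. ∎

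## 3. The method

One step from $Y_n=(z_n,v_n)$, where $z_n=(t_n,x_n)$, has four parts.

**1. Sample.** Evaluate $(\beta,u,E)$ at the points
$$z_n+h(-j_0,j_1,j_2,j_3),\qquad j\in\mathbb N_0^4,\quad j_0+\dots+j_3\le r-1.$$
Only present and past time levels occur. Let $(\tilde\beta,\tilde u,\tilde E)$ be the interpolating polynomials of total degree less than $r$. A tilde marks any object built from these model fields.

**2. Expand.** Let $Z_n=(z_n,v_n-u(z_n))$ and $L_k=\tilde F_k\cdot\nabla_Z$. Define $\hat Z=(\hat t,\hat x,\hat y)$ by
$$\hat Z(s)=Z_n+\sum_{m=1}^r s^m\sum_{k\in\{-3,\dots,3\}^m}\psi_k(s/\varepsilon)\,(L_{k_m}\cdots L_{k_1}\mathrm{id})(Z_n), \tag{9}$$
with the filters
$$\psi_k(\theta)=\int_{0<\sigma_m<\dots<\sigma_1<1}e^{i\theta\,k\cdot\sigma}\,d\sigma .$$

**3. Land on the time grid.** With $\omega=|\beta(z_n)|$, compute
$$s^{(0)}=\omega h,\qquad s^{(i+1)}=s^{(i)}+\omega\bigl(t_{n+1}-\hat t(s^{(i)})\bigr),\qquad s_n=s^{(r-1)}.$$

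**4. Rotate.** Set
$$x_{n+1}=\hat x(s_n),\qquad v_{n+1}=\tilde V\bigl(s_n/\varepsilon,\hat Z(s_n)\bigr).$$

Formula (9) is a truncated Chen–Fliess series, or word series [9]. Each filter is entire and satisfies $|\psi_k|\le1/m!$ on the real axis. It has a closed form as the divided difference of the exponential at
$$0,\quad i\theta k_1,\quad\dots,\quad i\theta(k_1+\dots+k_m).$$
The other coefficients in (9) are derivatives of explicit algebraic expressions in the model polynomials. A step therefore takes a fixed number of arithmetic operations and elementary function evaluations.

**Example.** Take the setting of [1], with $\mathbf Bv=v\times B$ constant, $u=0$ and $E$ static. Let $\varphi_1,\varphi_2$ be the usual functions of exponential integrators. For $r=2$ the method is
$$\begin{aligned}x_{n+1}&=x_n+h\varphi_1(h\mathbf B)v_n+h^2\varphi_2(h\mathbf B)E(x_n),\\ v_{n+1}&=e^{h\mathbf B}v_n+h\varphi_1(h\mathbf B)E(x_n)+\int_0^he^{(h-s)\mathbf B}J_n\,s\varphi_1(s\mathbf B)v_n\,ds,\end{aligned}$$
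where $J_n$ is the forward-difference Jacobian of $E$. By Theorem 1 it has order two in all components, including at exact resonance.

## 4. Proof of Theorem 1

Choose $V_*$, depending only on $M$ and $T$, so that the exact solution satisfies $|v(t)|\le V_*-1$ on $[0,4MT]$. Put
$$\Lambda=1+8M(V_*+2M+2),\qquad \mathcal B_j=\{z:|z-z_j|\le\Lambda h\}.$$
Subtracting the Taylor polynomial at $z_j$ and rescaling by $h$ gives the standard interpolation bounds on $\mathcal B_j$, for $|\alpha|\le r$:
$$|\partial^\alpha(\tilde\beta-\beta)|+|\partial^\alpha(\tilde u-u)|\le C\eta h^{r-|\alpha|},\qquad |\partial^\alpha(\tilde E-E)|\le Ch^{r-|\alpha|}. \tag{10}$$
For small $h$ it follows that $|\tilde\beta|\ge1/4$ on $\mathcal B_j$. All derivatives of positive order of $\tilde\beta$ and $\tilde u$ are $O(\eta)$ there.

For use in Section 6, we allow inexact electric fields.

**Proposition 5.** *Let $\beta,u$ satisfy (2). Let $|E|\le M$, with Lipschitz constant at most $2M$. In step $j$, replace $\tilde E$ by any polynomial $\tilde E_j$ of degree less than $r$ whose Taylor coefficients at $z_j$ are bounded by $M'$. Suppose that $h\le h_0$, $t_n\le T$, and for all $j<n$,*
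$$|v_j|\le V_*,\qquad |\tilde E_j-E|\le\nu_j\ \text{ on }\mathcal B_j.$$
*Put $\Sigma_n=\delta+h\sum_{j<n}\nu_j$. Then there is $\tau_n\in[0,4MT]$ such that*
$$\begin{gathered}|Y_n-Y(\tau_n)|\le C\Sigma_n,\qquad |t_n-\tau_n|\le C\eta\Sigma_n,\\ |I(Y_n)-I(Y(t_n))|\le C\Sigma_n.\end{gathered}\tag{11}$$
*Moreover,*
$$|x_n-x(t_n)|\le C\Bigl(\delta+h\sum_{j<n}(t_n-t_j)\nu_j\Bigr). \tag{12}$$
*Here $C$ and $h_0$ may also depend on $M'$.*

*Proof.* Fix $j<n$. We compare the true and model solutions starting at $Y_j$, for $0\le s\le2Mh$.

**Confinement.** While these solutions remain in $\mathcal B_j$, the quantities $|v-u|$ and $|v-\tilde u|$, respectively, change by $O(h)$, as in Lemma 4. For small $h$ this gives
$$|v|\le V_*+2M+1,\qquad |z'|\le4(V_*+2M+2).$$
Both solutions therefore stay within distance $(\Lambda-1)h$ of $z_j$.

**Model error.** Let $d(s)=\tilde\Phi_s(Y_j)-\Phi_s(Y_j)$. We claim that $|d(s)|\le Ch(\delta+\nu_j)$.

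If $h\ge\varepsilon$, use the filtered system (7). The initial values of $Z$ agree, and (10) gives
$$|\tilde F-F|\le C(\eta h^{r-1}+\nu_j),\qquad |\tilde V-V|\le C\eta h^r.$$
Gronwall's inequality yields $|d|\le Ch(\eta h^{r-1}+\nu_j)$. In this case $\eta h^{r-1}\le2\delta$.

If $h\le\varepsilon$, use (6) directly. Its Lipschitz constant is $O(1/\varepsilon)$, and $s/\varepsilon\le2M$. The two vector fields differ by $O(\eta h^r/\varepsilon+\nu_j)$. Hence $|d|\le Ch(\eta h^r/\varepsilon+\nu_j)$. In this case $\eta h^r/\varepsilon\le2\delta$.

This proves the claim. Integrating the equations for $z$ and $t$ now gives
$$|d_z|\le Ch(\eta h^r+\max|d|),\qquad |d_t|\le C\eta h(h^r+\max|d|).$$

**Truncation error.** Let $\tilde Z$ be the filtered model solution and $L(s)=\tilde F(s/\varepsilon,\cdot)\cdot\nabla_Z$. For smooth $g$,
$$g(\tilde Z(s))=g(Z_j)+\int_0^s(L(s_1)g)(\tilde Z(s_1))\,ds_1 .$$
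Iterating this identity from $g=\mathrm{id}$ gives (9), with remainder
$$\tilde Z(s)-\hat Z(s)=\int_{0<s_{r+1}<\dots<s_1<s}\bigl(L(s_{r+1})\cdots L(s_1)\mathrm{id}\bigr)(\tilde Z(s_{r+1}))\,ds_{r+1}\cdots ds_1.$$
No derivative in $\theta$ occurs, so the remainder is $O(h^{r+1})$. Its $t$-component is $O(\eta h^{r+1})$, because $L(s_1)t=1/|\tilde\beta|$ and every derivative of this function is $O(\eta)$.

**Landing error.** Let $q_i=t_{j+1}-\tilde t(s^{(i)})$. Since $\omega\tilde t'=1+O(\eta h)$, we have $q_0=O(\eta h^2)$. The truncation bound gives
$$s^{(i+1)}-s^{(i)}=\omega q_i+O(\eta h^{r+1}).$$
By induction, every iterate equals $\omega h+O(h^2)$ and so lies in $(0,2Mh]$, and
$$|q_{i+1}|\le Ch|q_i|+C\eta h^{r+1}.$$
Thus $q_{r-1}=O(\eta h^{r+1})$.

**Local error.** The output $v_{j+1}$ and the model velocity use the same angle $s_j/\varepsilon$. Hence $Y_{j+1}-\tilde\Phi_{s_j}(Y_j)=O(h^{r+1})$, with $t$-component $O(\eta h^{r+1})$. Adding the model error, we find that $l^j=Y_{j+1}-\Phi_{s_j}(Y_j)$ satisfies
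$$|l^j|\le Ch(\delta+\nu_j),\qquad |l^j_z|\le Ch(\delta+h\nu_j),\qquad |l^j_t|\le C\eta h(\delta+\nu_j). \tag{13}$$

**Global error.** Define $\tau_n$ by $Y(\tau_n)=\Phi_{s_0+\dots+s_{n-1}}(Y_0)$. Since $t'\le2$, we have $\tau_n\le4MT$. Put
$$S_j=s_{j+1}+\dots+s_{n-1}\le2M(t_n-t_{j+1}).$$
Then
$$Y_n-Y(\tau_n)=\sum_{j<n}\Bigl[\Phi_{S_j}(Y_{j+1})-\Phi_{S_j}\bigl(\Phi_{s_j}(Y_j)\bigr)\Bigr].$$
Apply (8) and (13) to each term. This proves the first two bounds in (11), and the last statement of Lemma 4 gives the third.

The bound on $d_z$ in (8) shows that $|t_n-\tau_n|+|x_n-x(\tau_n)|$ is bounded by the right side of (12). Since $\dot x$ is bounded, (12) follows. ∎

**Conclusion of the proof of Theorem 1.** By (10) we may take $\nu_j=Ch^r$, so $\Sigma_n\le C\delta\le Ch$. For small $h$, (11) gives $|v_n|\le V_*$. The hypothesis on the numerical velocities therefore holds by induction.

All assertions except the bound on $v_n-v(t_n)$ are contained in (11). Since $|\dot v|\le C/\varepsilon$,
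$$|v_n-v(t_n)|\le C\delta+C\varepsilon^{-1}|\tau_n-t_n|\le C(1+\eta/\varepsilon)\delta .$$
Both velocities are also bounded, which gives the minimum with $1$. ∎

## 5. Proof of Theorem 2

For large $N$, the upper bounds follow from Theorem 1 with a step size comparable to $1/N$. For bounded $N$, the output $(x(0),0)$ suffices.

For the lower bounds we use the classical adversary principle of information-based complexity [10]. Run the algorithm on a reference field, then perturb that field away from the query points. The algorithm makes the same queries and returns the same answer for both fields. For one of them, its error is at least half the distance between the two exact solutions.

### 5.1 A hidden bump

Given $N$ real numbers, divide $[0,\frac12]$ into $2N$ intervals of length $h$. At least $N$ of these contain none of the numbers in their interior. On each such interval place a rescaled copy of a fixed function in $C_c^\infty(0,1)$ with values in $[0,1]$ and integral at least $\frac12$.

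The sum $\chi$ vanishes near all the given numbers and satisfies
$$\operatorname{supp}\chi\subset(0,\tfrac12),\qquad 0\le\chi\le1,\qquad |\chi^{(j)}|\le C_jh^{-j},\qquad \int\chi\ge\tfrac18 .$$
Also fix $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta=1$ on $[0,4]$.

### 5.2 An exactly reducible family

Use cylindrical coordinates $(R,\phi,q)$, with $q=x_3$. Suppose that near the orbit
$$\beta=\operatorname{curl}A,\qquad A=\tfrac12g(t,q)\,e_3\times x,\qquad \mathcal E=E_3(t)e_3-\varepsilon^{-1}\partial_tA,$$
with $g(0,0)=1$. Start at $x=(\varepsilon,0,0)$ with $(v_1,v_2)=(0,-1)$. The Lagrangian is
$$\tfrac12(\dot R^2+R^2\dot\phi^2+\dot q^2)+\frac{gR^2\dot\phi}{2\varepsilon}+E_3q .$$
The momentum $R^2(\dot\phi+g/(2\varepsilon))=-\varepsilon/2$ is conserved. With $\xi=R/\varepsilon$ and $G(t)=g(t,q(t))$, the equations of motion become
$$\dot\phi=-\frac{\xi^{-2}+G}{2\varepsilon},\qquad 4\varepsilon^2\ddot\xi=\xi^{-3}-G^2\xi,\qquad \ddot q=E_3-\frac{1+G\xi^2}{4}\,\partial_qg. \tag{14}$$

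Set
$$D=\xi^{-1}-G\xi,\qquad W=(4\varepsilon^2\dot\xi^2+D^2)^{1/2}.$$
Then $W(0)=0$, and (14) gives $\frac12\frac d{dt}W^2=-D\xi\dot G$. Hence
$$W(t)\le\int_0^t\xi|\dot G|. \tag{15}$$
The phase shift relative to the uniform field is
$$\Delta:=-\phi(1)-\frac1\varepsilon=\frac1\varepsilon\int_0^1\Bigl(G-1+\frac D{2\xi}\Bigr)dt. \tag{16}$$
We also have the identities
$$G\xi^2=1-\xi D,\qquad v_1+iv_2=\bigl(\varepsilon\dot\xi-\tfrac i2(\xi^{-1}+G\xi)\bigr)e^{i\phi}.$$
As long as $|\xi-1|,|G-1|\le\frac1{10}$, they imply
$$|\xi-1|+|v_1+iv_2+ie^{i\phi}|\le C(W+|G-1|). \tag{17}$$

### 5.3 Proof of part (a)

**The fields.** Put $\ell=\varepsilon+h$ and $\gamma=\kappa\eta$, where $\kappa\le\frac15$ is a small positive constant. For $0\le a\le a_0$, define $A=\frac12g\,e_3\times x$ and $E=E_3e_3$ by
$$g=1+\gamma x_3\zeta(|x|^2)-\frac{a\eta h^{r+1}}{\ell}\chi(t)\sin(x_3/h)\,\zeta(R^2/\ell^2),$$
$$E_3=\frac\gamma2+ah^r\chi(t).$$
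The reference field is the one with $a=0$. Choose $\chi$ to vanish near the times queried for that field.

Put
$$\beta=\operatorname{curl}A,\qquad u=\frac{\beta\times\partial_tA}{|\beta|^2}.$$
The vector $\partial_tA$ is azimuthal and $\beta$ has no azimuthal component, so $u\times\beta=\partial_tA$. Thus $\mathcal E=E-\varepsilon^{-1}\partial_tA$, and both stated Maxwell equations hold.

Because $\ell\ge h$, all derivatives of $A-\frac12e_3\times x$ of order at most $r+1$ are bounded by $C(\kappa+a)\eta$. The fields therefore belong to $\mathcal F(\eta)$ when $\kappa$ and $a_0$ are small. They all agree near every query point.

**The orbits.** Take $\dot q(0)=0$. For $a=0$ the orbit is the circle $\xi=1$, $q=0$, $\phi=-t/\varepsilon$.

For general $a$, work on the maximal initial subinterval of $[0,1]$ on which
$$|\xi-1|\le\tfrac1{10},\qquad |G-1|\le\tfrac1{10},\qquad |q|\le h. \tag{18}$$
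There the cutoffs equal one, and (14) gives
$$\ddot q=\frac{\gamma\xi D}{4}+a\chi(t)\,h^r\Bigl[1+\frac\eta\ell\cos(q/h)\frac{1+G\xi^2}{4}\Bigr]. \tag{19}$$
By (18), the last term lies between $a\delta\chi/5$ and $a\delta\chi$.

Define the nondecreasing functions
$$S(t)=\max_{[0,t]}|\dot q|,\qquad H(t)=a\delta\int_0^t\chi .$$
Using $|q|\le S$, $r\ge2$ and $\ell\ge h$, we get
$$|\dot G-\gamma\dot q|=\frac{a\eta h^r}{\ell}\bigl|\chi\cos(q/h)\dot q+h\dot\chi\sin(q/h)\bigr|\le Ca\eta S\le\frac{\gamma S}{40},$$
provided $a_0$ is small compared with $\kappa$.

In particular $|\dot G|\le2\gamma S$. By (15), the first term in (19) is then at most $\gamma^2S\le S/20$ in modulus. Integrating (19),
$$H/5-S/20\le\dot q\le H+S/20 .$$
It follows that $S\le2H$, and therefore
$$H/10\le\dot q\le2H,\qquad \gamma H/20\le\dot G\le4\gamma H. \tag{20}$$

Now $H\le a\delta/2\le ah$. Thus $|q|\le2ah$ and $W+|G-1|\le Ca\delta$. By (17), all inequalities in (18) hold strictly when $a_0$ is small. The estimates therefore hold on all of $[0,1]$.

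**Separation.** For $t\ge\frac12$ we have $H(t)\ge a\delta/8$. Hence
$$q(1)\ge a\delta/160,\qquad \dot q(1)\ge a\delta/80. \tag{21}$$
Taking $a=a_0$ proves the lower bound for the position.

By (20), $G$ is nondecreasing. Then (15) gives $|D|\le\frac{11}{10}(G-1)$, so $|D/(2\xi)|\le\frac23(G-1)$. From (16) and (20),
$$\Delta(a)\ge\frac1{3\varepsilon}\int_0^1(G-1)\,dt\ge c\,a\eta\delta/\varepsilon .$$

Let $d_a$ be the distance between the final velocities for the parameters $a$ and $0$. By (17) and (21),
$$d_a\ge|e^{i\Delta(a)}-1|-Ca\delta,\qquad d_a\ge a\delta/80.$$
Together these give
$$d_a\ge c\bigl(a\delta+|e^{i\Delta(a)}-1|\bigr).$$
If $\Delta(a_0)\le\pi$, then $d_{a_0}\ge c(1+\eta/\varepsilon)\delta$. Otherwise, continuity provides an $a$ with $\Delta(a)=\pi$, and then $d_a\ge c$. This proves (a). ∎

### 5.4 Proof of part (b)

The reference field is now $\beta=e_3$, $u=E=0$. Choose $\chi$ to vanish near the $x_3$-coordinates of the queries. In both examples below the speed is constant and equal to $\sqrt2$.

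**Position.** Let $\varepsilon=h$, $x(0)=0$ and $v(0)=(1,0,1)$. Take the cyclotron-resonant field
$$\beta_3=1,\qquad \beta_1+i\beta_2=iah^r\chi(x_3)e^{-ix_3/h}.$$
It is divergence-free and belongs to $\mathcal F(1)$ for small fixed $a$.

For $w=e^{it/h}(v_1+iv_2)$, equation (1) gives
$$|\dot w|\le\sqrt2\,ah^{r-1},\qquad \ddot q=ah^{r-1}\chi(q)\operatorname{Re}\bigl(\bar w\,e^{i(t-q)/h}\bigr).$$
Since $r\ge2$, the quantities $|w-1|$, $|\dot q-1|$ and $|q-t|/h$ are all $O(a)$. For small $a$, the real part above is at least $\frac12$, and the particle crosses $[0,\frac12]$ before time $\frac23$. Consequently
$$q(1)-1=\int_0^1(1-t)\ddot q\,dt\ge c\,ah^{r-1}.$$
The reference orbit has $q(1)=1$, which proves the position bound.

**Velocity.** Let $\varepsilon\le h$. Use Section 5.2 with $E_3=0$, $\dot q(0)=1$ and
$$g=1+a\eta h^r\chi(x_3)\zeta(R^2/h^2).$$
As before, the field belongs to $\mathcal F(\eta)$ for $0\le a\le a_0$.

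Put $\sigma=a\eta h^{r-1}$. While $|\xi-1|\le\frac1{10}$, we have $|\dot G|+|\ddot q|\le C\sigma$. By (15) and (17),
$$W+|G-1|+|\xi-1|\le C\sigma .$$
For small $a_0$ these bounds persist up to time $1$, and $\int_0^1(G-1)\,dt\ge a\eta h^r/10$.

The radial equation reads $4\varepsilon^2\ddot\xi=D(\xi^{-2}+G)$. It implies
$$D/(2\xi)=\varepsilon^2\ddot\xi+O(\sigma^2).$$
Substituting into (16) and using $2\varepsilon|\dot\xi|\le W$, we obtain
$$\Delta(a)\ge\frac{a\eta h^r/10-C\sigma^2}{\varepsilon}-C\sigma .$$
Since $\sigma^2\le a^2\eta h^r$, we can fix $a_0$ so small that $\Delta(a_0)\ge\pi$ whenever $\varepsilon\le c\eta h^r$. Choose $a$ with $\Delta(a)=\pi$. By (17), the final velocities differ by at least $2-Ca_0\ge1$. ∎

## 6. Proof of Theorem 3

### 6.1 Uniform regularity

Differentiating (4) directly produces terms of size $1/\varepsilon$. Gyration time avoids them. For related estimates with prepared data in the Vlasov–Maxwell setting, see [11].

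**Lemma 6.** *Under the assumptions of Theorem 3,*
$$|\nabla_{t,x,v}f|+|E|+|\nabla_zE|\le C.$$
*For $z,z^*\in[0,T]\times\mathbb R^3$ with $0<|z-z^*|\le\frac12$,*
$$|\nabla_zE(z)-\nabla_zE(z^*)|\le C|z-z^*|\log\frac1{|z-z^*|}. \tag{22}$$

*Proof.* For a Lipschitz function $g$ supported in a fixed ball and $0<a\le1$, the standard potential estimate is
$$\|\nabla(K*g)\|_\infty\le C\bigl[(1+\log(1/a))\|g\|_\infty+a\|\nabla g\|_\infty\bigr]. \tag{23}$$
To see this, write $\nabla(K*g)$ as a principal value integral plus a constant multiple of $g$. The kernel is $O(|x|^{-3})$ and has mean zero on spheres. Split the integral at distances $a$ and $1$, and subtract $g(x)$ in the inner part.

Since $f$ is transported, $0\le f\le M$. Thus $\rho$, the current $J=\int vf\,dv$ and $E$ are bounded. The continuity equation gives
$$\partial_tE=-\sum_i\partial_i(K*J_i).$$
Let $\Gamma(t)=3+\|\nabla_{t,x,v}f(t)\|_\infty$, which is bounded on $[0,T]$ for each fixed $\varepsilon$. Applying (23) with $a=1/\Gamma(t)$ gives
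$$\|\nabla_zE(t)\|_\infty\le C\log\Gamma(t). \tag{24}$$

Next apply (23), with $a=|z-z^*|$, to differences of space-time translates of $\rho$ and $J$. This proves (22) with constant $C\sup\Gamma$. In particular, $E$ is $C^1$. It remains to bound $\Gamma$ uniformly in $\varepsilon$.

By (4) and (5), $\partial_tf$ is uniformly bounded at $t=0$. Hence $\Gamma(0)\le C$.

Take $Y=(t,x,v)$ with $0<t<T$ and $f(Y)\ne0$. As long as the backward orbit has positive physical time, $f=f\circ\Phi_{-s}$ near $Y$. Along this orbit $|D_ZF|\le C(1+|\nabla_zE|)$. The variational equation of (7) and the bound (24) therefore give
$$|D\Phi_{-s}(Y)|\le C\exp\Bigl(C\int_0^t\log\Gamma(t')\,dt'\Bigr).$$
Apply the chain rule and let the backward orbit approach physical time zero. Taking the supremum over $(x,v)$ yields
$$\log\Gamma(t)\le C+C\int_0^t\log\Gamma(t')\,dt' .$$
Gronwall's inequality completes the proof. ∎

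### 6.2 The particle method

Fix a smooth, even probability density $\mathsf S$ supported in the unit ball. Put $\mathsf S_h=h^{-3}\mathsf S(\cdot/h)$ and $K_h=K*\mathsf S_h$.

Draw $(x_0^p,v_0^p)$, $p=1,\dots,P$, independently from $f_0$. Define
$$E^n(x)=\frac1P\sum_pK_h(x-x_n^p),\qquad E^{-1}=E^0 .$$
Advance each particle by the method of Section 3 with $r=3$ and $u=0$. As its electric model use the affine function $\tilde E_n^p$ that interpolates

- $E^n$ at time $t_n$, at the points $x_n^p$ and $x_n^p+he_i$ for $i=1,2,3$;
- $E^{n-1}$ at time $t_n-h$, at the point $x_n^p$.

The method is explicit. All particles share one time grid, although their gyrofrequencies differ.

### 6.3 Convergence

Put $\lambda=\log(1/h)\ge1$. Let $X^p(t)$ be the position along the exact characteristic starting at $(x_0^p,v_0^p)$. For each $t$, these positions are independent with density $\rho(t)$. The comparison with such independent particles, and the gain from $\lambda$ to $\sqrt\lambda$ below, follow ideas of Lazarovici and Pickl [12].

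**Sampling error.** The mollified kernel satisfies
$$|K_h(x)|\le C(h+|x|)^{-2},\qquad |\nabla K_h(x)|\le C(h+|x|)^{-3}.$$
We claim that, outside an event of probability at most $Ch^{-16}e^{-cPh^5}$,
$$\begin{gathered}\Bigl|\frac1P\sum_pK_h(x-X^p(t_n))-(K_h*\rho)(t_n,x)\Bigr|\le Ch^2,\\ \frac1P\sum_p\bigl(h+|x-X^p(t_n)|\bigr)^{-3}\le C\lambda\end{gathered}\tag{25}$$
for all $t_n\le T$ and $|x|\le M+2$.

Fix $n$ and $x$. In the first sum, the summands have size $O(h^{-2})$ and variance $O(h^{-1})$. Bernstein's inequality bounds the probability of a deviation $h^2$ by $Ce^{-cPh^5}$.

In the second sum, the mean is $O(\lambda)$, and both size and variance are $O(h^{-3})$. A deviation $1$ has probability at most $Ce^{-cPh^3}$.

Take a union bound over the time levels and a spatial grid of spacing $h^5$, which gives $O(h^{-16})$ points. The two expressions have Lipschitz constants $O(h^{-3})$ and $O(h^{-4})$, so (25) extends from the grid to all $|x|\le M+2$. We assume (25) from now on.

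**Field error.** Let
$$e_j=\max_p|x_j^p-X^p(t_j)|,\qquad e_{-1}=e_0=0.$$
Assume inductively that
$$\lambda e_j\le h,\qquad \max_p|v_j^p|\le V_*\qquad(j<n). \tag{26}$$
Here $V_*$ is the constant of Section 4, computed with a value of $M$ large enough to cover the bounds of Lemma 6.

Since $e_j\le h$,
$$|K_h(x-x_j^p)-K_h(x-X^p(t_j))|\le Ce_j\bigl(h+|x-X^p(t_j)|\bigr)^{-3}.$$
By (22) and the evenness of $\mathsf S$,
$$|K_h*\rho-E|=|\mathsf S_h*E-E|\le C\lambda h^2.$$
Combining these estimates with (25) gives
$$\sup_{|x|\le M+2}|E^j(x)-E(t_j,x)|\le C\lambda(h^2+e_j)\le Ch. \tag{27}$$
All points used in the electric interpolation lie in this ball. Since $E$ is Lipschitz, (27) shows that the affine models $\tilde E_j^p$ have uniformly bounded coefficients.

Extend $E$ constantly in time outside $[0,T]$. It remains bounded and Lipschitz. Affine interpolation of its exact values has error $O(h)$ on $\mathcal B_j$. By (22), this improves to $O(\lambda h^2)$ when $\mathcal B_j$ lies in $0\le t\le T$, which is true for all but $O(1)$ indices $j$.

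Proposition 5 therefore applies to every particle with
$$\nu_j=C\lambda(h^2+e_j+e_{j-1}),$$
plus an additional $Ch$ at $O(1)$ indices. These additional terms contribute only $O(h^2)$ to $h\sum_j\nu_j$.

**Closing the estimate.** Since $\delta\le2h^2$, the bound (12) gives
$$e_k\le C_*\lambda\Bigl(h^2+h\sum_{j<k}(t_k-t_j)e_j\Bigr),\qquad k\le n. \tag{28}$$
Put $\mu=\sqrt{2C_*\lambda}$. Then
$$h\sum_{i\ge1}ih\,e^{-\mu ih}=\frac{h^2}{4\sinh^2(\mu h/2)}\le\frac1{\mu^2}=\frac1{2C_*\lambda}.$$
Induction on $k$ in (28) now yields
$$e_k\le2C_*\lambda h^2e^{\mu t_k},\qquad k\le n.$$

Consequently both $\lambda e_n$ and $\Sigma_n$ are at most $Ch^2e^{C\sqrt\lambda}$, which is $o(h)$. Together with (11), this proves (26) for $j=n$ when $h\le h_0$, with $h_0$ independent of $\varepsilon$ and $n$. The induction is complete.

The field estimate in Theorem 3 follows from (27), and the estimate for slow quantities follows from (11). ∎

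## 7. Scope

The results concern fixed time intervals, magnetic fields without zeros, and exact arithmetic. Theorem 3 covers a self-consistent electric field with an external magnetic field. It does not cover the full Vlasov–Maxwell system.

I do not claim that the method is symplectic or volume-preserving, or that it conserves invariants over long times. Its steps are more expensive than Boris steps by a factor depending only on $r$, and I have not tested it numerically.

## References

1. M. Hochbruck, S. Merk, *Boris-type exponential integrators for charged-particle dynamics in strong magnetic fields*, arXiv, September 2026.
2. E. Hairer, C. Lubich, B. Wang, *A filtered Boris algorithm for charged-particle dynamics in a strong magnetic field*, Numer. Math. 144 (2020).
3. E. Hairer, C. Lubich, Y. Shi, *Large-stepsize integrators for charged-particle dynamics over multiple time scales*, Numer. Math. 151 (2022).
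4. B. Wang, X. Zhao, *Error estimates of some splitting schemes for charged-particle dynamics under strong magnetic field*, SIAM J. Numer. Anal. 59 (2021).
5. C. Lubich, Y. Shi, *On a large-stepsize integrator for charged-particle dynamics*, BIT 63 (2023).
6. P. Chartier, N. Crouseilles, M. Lemou, F. Méhats, X. Zhao, *Uniformly accurate methods for Vlasov equations with non-homogeneous strong magnetic field*, Math. Comp. 88 (2019); and *Uniformly accurate methods for three dimensional Vlasov equations under strong magnetic field with varying direction*, SIAM J. Sci. Comput. 42 (2020).
7. P. Chartier, M. Lemou, F. Méhats, G. Vilmart, *A new class of uniformly accurate numerical schemes for highly oscillatory evolution equations*, Found. Comput. Math. 20 (2020).
8. K. Ganguly, H. D. Victory, *On the convergence of particle methods for multidimensional Vlasov–Poisson systems*, SIAM J. Numer. Anal. 26 (1989).
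9. A. Murua, J. M. Sanz-Serna, *Word series for dynamical systems and their numerical integrators*, Found. Comput. Math. 17 (2017).
10. J. F. Traub, G. W. Wasilkowski, H. Woźniakowski, *Information-Based Complexity*, Academic Press, 1988.
11. C. Cheverry, S. Ibrahim, *The relativistic Vlasov Maxwell equations for strongly magnetized plasmas*, Commun. Math. Sci. 18 (2020).
12. D. Lazarovici, P. Pickl, *A mean field limit for the Vlasov–Poisson system*, Arch. Ration. Mech. Anal. 225 (2017).
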